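\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Angles Between Subfactors Are Not Quantized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bs}{\bigskip}
\newcommand{\st}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip{\sc Proof.} }
\newcommand{\qed}{\hfill$\square$\par}
\newcommand{\sect}[1]{\bigskip\bigskip\noindent{\large\bf #1}\par\medskip}

\begin{document}
\maketitle

\begin{abstract}
Every number strictly between $0$ and $\pi/2$ is an angle between two
subfactors of the hyperfinite II$_1$ factor whose intersection is
irreducible and of finite index. This answers a question of Grossman
and Jones.
\end{abstract}

\sect{0. Introduction}

Two subspaces of a Hilbert space can meet at any angle. Two subfactors
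have much less freedom. Let $P$ and $Q$ be subfactors of a II$_1$ factor
$M$, and let $e_P$, $e_Q$ be the projections of $L^2(M)$ onto $L^2(P)$
and $L^2(Q)$. Following Sano and Watatani ([SW]), we call
$\alpha\in(0,\pi/2)$ an {\it angle} between $P$ and $Q$ if
$\cos^2\alpha$ is in the spectrum of $e_Pe_Qe_P$. We say that
$N\subset P,Q\subset M$ is an {\it irreducible quadrilateral} if $P$ and
$Q$ generate $M$, their intersection is $N$, the index $[M:N]$ of [J] is
finite, and $N'\cap M=\mathbb C$. The last condition is the important
one. Without it one could move $Q$ by unitaries of $N'\cap M$. With it,
there are only finitely many factors between $N$ and $M$ ([Wat]).

There is a good deal of evidence that the angles are rigid. Jones and Xu
showed in [JX] that the intersection of two finite index subfactors has
finite index exactly when $e_P$ and $e_Q$ generate a finite dimensional
algebra. Grossman and Jones showed in [GJ] that, if the four sides of an
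irreducible quadrilateral have Temperley--Lieb standard invariant, the
only possible angles are $\pi/3$ and $\arccos(\sqrt2-1)$. Grossman and
Izumi found that there are just seven noncommuting examples whose four
sides have index at most 4 ([GI]), and for the skein relations recently
studied by Bisch and Lim ([BL]) positivity forces the free parameter to
be an integer. There is also a rigidity theorem in [BDLR] for a
different notion of angle, defined from the trace of $e_Pe_Q$, which we
do not consider. Finite groups supply many quadrilaterals, but only
countably many angles. In the introduction to [GJ] it is suggested that
the angles of irreducible quadrilaterals might be quantized, at least
near $0$ and $\pi/2$, and the problem is raised of finding the values
that are allowed.

We will show that {\it all} values are allowed, even for hyperfinite
factors (Theorem 4.3.2). The basic example is a family of irreducible
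quadrilaterals, one for each real $t$, with
\[
[M:P]=3,\qquad [M:Q]=4,\qquad [M:N]=192,
\]
for which the spectrum of $e_Pe_Qe_P$ is
\[
\Big\{0,\ \tfrac13,\ \tfrac23,\ 1,\ \tfrac13(1\pm\cos t),\
\tfrac13(1\pm\sin t)\Big\}.
\]

Here is where the parameter comes from. Tile $\mathbb R^3$ by unit cubes.
We form four direct sums of matrix algebras, whose summands are indexed
by the cubes, the vertices, the edges, and the pairs consisting of a
vertex and a coordinate axis. They make up a quadrilateral of type I
algebras. The algebra of the edges can be moved around by attaching a
phase to each triple (cube, vertex, edge). For most choices of phases
this destroys all the symmetry, and it is symmetry that will give
irreducibility. But suppose the phase of a triple records the signed
volume of the tetrahedron that it spans with the origin. A change of
origin then multiplies the phase by three factors, each depending on
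only two members of the triple, and such factors can be absorbed. So the
symmetry survives. The phases themselves cannot be absorbed, because
their product around the common face of two cubes records the volume of
the bipyramid over that face. This product shows up in the angles.

The ingredients have been used before for other purposes. The symmetries
just described are an analogue of Zak's magnetic translations ([Z]), with
volume in place of area. Passing from an inclusion of type I algebras
with a large symmetry group to an inclusion of factors is an idea of
Wassermann ([Wa]), and it was developed for bipartite graphs by Burstein
([Bu]). Our subfactors are close relatives of the group-type subfactors
of Bisch and Haagerup ([BH]), and the volume plays the part of a
3-cocycle, an invariant familiar from diagonal subfactors ([Po]). What we
add is a configuration in which an {\it angle} detects such a cocycle.
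The proofs use neither the standard invariant nor the cohomology of
groups.

One might object that in the family above the {\it least} angle does not
move, and that this is the one which ought to be quantized, since its
cosine is $\|e_Pe_Q-e_N\|$. It is not quantized either. Replacing cubes
by tetrahedra we show in Theorem 4.3.3 that every number in $(0,\pi/4]$
is the least angle of an irreducible quadrilateral. For this we use a
theorem of Januszkiewicz and \'Swi\c{a}tkowski ([JS]), and we do not claim
that the factors are hyperfinite. We do not know which numbers in
$(\pi/4,\pi/2)$ are least angles.

In \S1 we isolate the combinatorial structure that is needed. The cubes
and tetrahedra are in \S2, and \S3 gives an operation which makes angles
smaller. The factors are constructed, and the main theorems proved, in
\S4.

\sect{1. Cell Systems}

{\bf Definition 1.1.} A {\it cell system} of degree $n$ consists of the
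following data.
\begin{itemize}
\item[a)] A nonempty countable set of {\it vertices}.
\item[b)] A set of {\it edges}. Each edge is a finite set of at least two
vertices.
\item[c)] A set of {\it cells}. Each cell $x$ is a finite nonempty set of
edges, whose union we write $V(x)$. Any two vertices of $V(x)$ are joined
by a chain of edges of $x$.
\item[d)] For each vertex $v$, a partition of the edges containing $v$
into $n$ classes. A pair $y$ consisting of $v$ and one of these classes is
called an {\it axis} at $v$.
\end{itemize}
We say that $x$ passes through $v$ if $v\in V(x)$. We require that every
edge belong to a cell, that the number of cells through each vertex be
finite and nonzero, and that a cell through $v$ contain exactly one edge
from each axis at $v$.

\bs
If $v\in e$ we write $[v,e]$ for the axis at $v$ which contains the edge
$e$. A {\it flag} is a triple $(x,v,e)$ with $v\in e\in x$. By the last
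requirement, a flag amounts to an axis together with a cell through its
vertex.

\bs
{\bf Definition 1.2.} A {\it phase} on a cell system is a function $u$
from its flags to the unit circle $\mathbb T$. A {\it symmetry} is a
permutation $g$ of the vertices which permutes the edges, the cells and
the axes, and for which there are $\mathbb T$-valued functions $a,b,c$
with
\[
u(gx,gv,ge)=u(x,v,e)\,a(x,v)\,b(v,e)\,c(x,e) \tag{$*$}
\]
for all flags. The symmetries form a group. A {\it homogeneous system} is
a cell system with a phase and a countable group $\Gamma$ of symmetries
which is transitive on the flags.

\bs
{\bf Definition 1.3.} Let $x$ and $x'$ be cells, possibly equal, with a
common vertex. For $v\in e\in x\cap x'$ put
$\phi(v,e)=u(x,v,e)\overline{u(x',v,e)}$, and let $\xi_e$ be the unit
vector $|e|^{-1/2}\sum_{v\in e}\phi(v,e)\delta_v$ in
$\ell^2(V(x)\cap V(x'))$. Define an operator on this space by
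\[
T_{x,x'}\,\eta=\frac1n\sum_{e\in x\cap x'}\langle\eta,\xi_e\rangle\,\xi_e .
\]
The {\it spectrum} of the system is the set of all eigenvalues of all the
$T_{x,x'}$.

\st{Proposition 1.4} We have $0\le T_{x,x'}\le1$. If $x\ne x'$ then 1 is
not an eigenvalue. If $x=x'$ the fixed vectors are the constants.

\pf Positivity is clear. A vertex lies in at most $n$ edges of
$x\cap x'$, so
\[
n\langle T_{x,x'}\eta,\eta\rangle
=\sum_{e\in x\cap x'}|\langle\eta,\xi_e\rangle|^2
\le\sum_{e\in x\cap x'}\ \sum_{v\in e}|\eta(v)|^2\le n\|\eta\|^2 .
\]
The first inequality is an equality iff $\eta|_e$ is a multiple of
$\xi_e$ for each $e\in x\cap x'$. The second is an equality iff $x$ and
$x'$ have the same $n$ edges at each vertex in the support of $\eta$.
Suppose both hold and $\eta\ne0$. Then every edge of $x$ or $x'$ which
meets the support is common to the two cells and is contained in the
support. Since cells are connected, $x=x'$. Then $\phi=1$ and $\eta$ is
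constant. Conversely both equalities hold for constants when $x=x'$. \qed

\bs
In our examples the phase will only be felt when two cells meet in a
polygon.

\st{Lemma 1.5} Suppose $V(x)\cap V(x')$ consists of $p\ge3$ vertices
$v_j$, $j\in\mathbb Z/p\mathbb Z$, and $x\cap x'$ consists of the edges
$e_j=\{v_j,v_{j+1}\}$. If
\[
\prod_j\phi(v_j,e_j)\overline{\phi(v_{j+1},e_j)}=\exp(i\theta),
\]
then the eigenvalues of $T_{x,x'}$ are
$\frac1n\big(1+\cos\frac{\theta+2\pi j}{p}\big)$, $0\le j<p$.

\pf We have $nT_{x,x'}=1+\frac12(U+U^*)$, where $U$ is the unitary
sending $\delta_{v_{j+1}}$ to
$\phi(v_j,e_j)\overline{\phi(v_{j+1},e_j)}\,\delta_{v_j}$. The
characteristic polynomial of $U$ is $z^p-\exp(i\theta)$. \qed

\bs
We call $\theta$ the {\it holonomy} of the polygon. Its sign has no
effect on the set of eigenvalues.

\sect{2. Examples}

{\bf Example 2.1: One cell.} Take a finite connected graph of valence
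$n$ whose automorphism group is transitive on oriented edges. Let the
whole graph be the only cell, let each axis consist of one edge, and put
$u=1$. Then $T=\frac12(1+\frac1nA)$, where $A$ is the adjacency matrix.
The triangle has spectrum $\{\frac14,1\}$, which corresponds to the angle
$\pi/3$ of [GJ].

\bs
{\bf Example 2.2: Cubes.} The vertices are the points of $\mathbb Z^3$
and the edges are the pairs at distance one. A cell is the set of twelve
edges of a unit cube. An axis at $v$ consists of the two edges at $v$
parallel to one of the coordinate axes. This is a cell system of degree
3. Write $\hat x$ for the centre of the cube $x$ and $\hat e$ for the
midpoint of $e$. Given $t\in\mathbb R$, put
\[
u(x,v,e)=\exp\big(2it\det(\hat x,v,\hat e)\big).
\]
Let $\Gamma$ be the group generated by the integer translations and the
24 rotations about the origin which preserve $\mathbb Z^3$. It is
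virtually abelian, hence amenable.

\st{Proposition 2.2.1} This is a homogeneous system, and its spectrum is
\[
\Big\{0,\ \tfrac13,\ \tfrac23,\ 1,\ \tfrac13(1\pm\cos t),\
\tfrac13(1\pm\sin t)\Big\}.
\]

\pf The rotations preserve $u$. For translation by $w$ we have
\begin{multline*}
\det(\hat x+w,\,v+w,\,\hat e+w)\\
=\det(\hat x,v,\hat e)+\det(\hat x,v,w)+\det(w,v,\hat e)+\det(\hat x,w,\hat e),
\end{multline*}
which gives $(*)$. So $\Gamma$ consists of symmetries. A translation
takes the vertex of a flag to the origin. The rotations are transitive on
the eight cubes there, and the stabilizer of a cube permutes the three
axes cyclically. Hence $\Gamma$ is transitive on flags.

Two cubes with a common vertex are equal, or meet in a square, an edge or
a point. If they are equal then $3T=\frac12(3+A)$, where the adjacency
matrix $A$ of the cube has eigenvalues $\pm1,\pm3$. This gives
$0,\frac13,\frac23,1$. An edge gives $0$ and $\frac13$, and a point gives
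$0$. If $x$ and $x'$ meet in a square $v_0v_1v_2v_3$, then
$d=\hat x-\hat x'$ is a unit normal to it. Since
$\hat e_j=\frac12(v_j+v_{j+1})$, the holonomy is
\[
2t\sum_j\det(d,\,v_j-v_{j+1},\,\hat e_j)
=2t\ d\cdot\sum_j v_j\times v_{j+1}=\pm4t ,
\]
the last sum being twice the area vector of the square. By 1.5 the
eigenvalues are $\frac13(1+\cos(t+j\pi/2))$. \qed

\bs
{\bf Example 2.3: Tetrahedra.} We need a contractible complex made of
tetrahedra, six around each edge and finitely many around each vertex.
The one we use is obtained from the tiling of hyperbolic space by regular
ideal tetrahedra by passing to a finite quotient, coning off the cusps
and taking the universal cover, but we will describe it directly.

A simplicial complex is {\it 6-large} if every set of pairwise adjacent
vertices spans a simplex and every embedded cycle of length 4 or 5 has a
diagonal. We use the following result ([JS], Theorem 4.1): {\it a finite
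dimensional, connected and simply connected simplicial complex, in which
the link of every nonempty simplex is 6-large, is contractible.}

Let $\zeta=\exp(\pi i/3)$, let $\mu$ be the group of sixth roots of
unity, and let $B$ be the finite ring $\mathbb Z[\zeta]/6\mathbb Z[\zeta]$.
Let $L$ be the torus obtained by reducing the equilateral triangulation
of $\mathbb C$, with vertex set $\mathbb Z[\zeta]$, modulo
$6\mathbb Z[\zeta]$. Its vertex set is $B$, and $z,z'$ are adjacent iff
$z-z'\in\mu$. A closed path of length at most 5 in $L$ lifts to a closed
path in the triangulated plane, which is 6-large. So $L$ is 6-large.
Reduction modulo $\sqrt{-3}$ colours the vertices of $L$ with three
colours so that each triangle has one vertex of each colour. The colours
of one triangle determine all the others, so the partition into colour
classes is the only one with this property.

\st{Lemma 2.3.1} There is a countable contractible simplicial complex
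$X$, all of whose vertex links are isomorphic to $L$, with the following
properties.
\begin{itemize}
\item[(i)] The tetrahedra are oriented so that the two containing a given
triangle induce opposite orientations on it.
\item[(ii)] There is a countable group $\Gamma$ of orientation preserving
automorphisms which is transitive on the triples $(x,v,e)$, where $v$ is
a vertex of an edge $e$ of a tetrahedron $x$.
\end{itemize}

\pf We first make a finite complex $X_0$. Its vertices are the first
columns of matrices in $SL_2(B)$, taken modulo multiplication by $\mu$.
Two are adjacent if their determinant is in $\mu$, and every set of
pairwise adjacent vertices spans a simplex. The group
$\Gamma_0=\{g\in GL_2(B):\det g\in\mu\}$ acts on $X_0$, transitively on
the vertices. The neighbours of $\infty=(1,0)$ are the $(z,1)$ with
$z\in B$, and two of these are adjacent iff $z-z'\in\mu$. So the link of
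$\infty$ is $L$.

The stabilizer of $\infty$ acts on $L$ by the maps
$z\mapsto\omega z+z_0$ with $\omega\in\mu$, $z_0\in B$. These maps
preserve the orientation of $L$ and are simply transitive on the pairs
consisting of a triangle and one of its vertices. Hence $\Gamma_0$ is
transitive on the triples $(x,v,e)$, and an element fixing such a triple
fixes all four vertices of $x$. So the stabilizer of a tetrahedron
induces on its vertices a group of order 12, which must be the
alternating group. We may therefore orient one tetrahedron and transport
the orientation to all the others by $\Gamma_0$. The tetrahedra at
$\infty$ are then oriented according to one of the two orientations of
$L$, so (i) holds for triangles containing $\infty$, and hence for all
triangles.

Let $X$ be the universal cover of a component of $X_0$, with the lifted
orientation, and let $\Gamma$ consist of all lifts of the elements of
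$\Gamma_0$ which preserve that component. Then (i) and (ii) hold. The
links of vertices, edges and triangles in $X$ are copies of $L$, hexagons
and pairs of points. They are 6-large, so $X$ is contractible. \qed

\bs
Our cell system has the vertices and edges of $X$, and a cell is the set
of six edges of a tetrahedron. The edges at $v$ are the vertices of its
link, and we take the three colour classes as the axes. They are
permuted by $\Gamma$ because the partition is unique.

Let $X'$ be the barycentric subdivision of $X$, and write $\hat x$,
$\hat e$ for barycentres. Given $t\in\mathbb R$, let $\nu$ be the real
3-cochain on $X'$ with value $t/4$ on every positively oriented
3-simplex. It is a cocycle as $\dim X=3$. Since $X$ is contractible,
$\nu=\delta\beta$ for some real 2-cochain $\beta$. Put
\[
u(x,v,e)=\exp\big(i\beta(\hat x,v,\hat e)\big).
\]

\st{Proposition 2.3.2} This is a homogeneous system of degree 3, and its
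spectrum is
\[
\big\{0,\ \tfrac13,\ 1\big\}\ \cup\
\big\{\tfrac13(1+\cos(t+2\pi j/3)) : j=0,1,2\big\}.
\]
If $0\le t\le\pi/3$, the largest element other than 1 is
$\frac13(1+\cos t)$.

\pf If $g\in\Gamma$ then $g^*\nu=\nu$, so $g^*\beta-\beta$ is a cocycle,
and hence is $\delta\kappa$ for some 1-cochain $\kappa$. Its value on
$(\hat x,v,\hat e)$ is
$\kappa(\hat x,v)+\kappa(v,\hat e)-\kappa(\hat x,\hat e)$, which gives
$(*)$. Transitivity is (ii) of 2.3.1.

If $x=x'$ then $3T=\frac12(3+A)$, where $A$ has eigenvalues 3 and $-1$.
This gives 1 and $\frac13$. Tetrahedra meeting in an edge or a point give
$0$ and $\frac13$ as before. Suppose $x$ and $x'$ meet in a triangle
$v_0v_1v_2$. Let $D$ be this triangle, regarded as the sum of six
oriented 2-simplices of $X'$, so that
$C=\partial D=\sum_j\big((v_j,\hat e_j)-(v_{j+1},\hat e_j)\big)$. Write
$\hat x*$ for the operation of coning a chain from $\hat x$. By
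definition the holonomy is $\beta(\hat x*C-\hat x'*C)$. Since
$\partial(\hat x*D)=D-\hat x*C$, and likewise for $x'$, this equals
\[
\beta\big(\partial(\hat x'*D-\hat x*D)\big)=\nu(\hat x'*D-\hat x*D).
\]
By (i) of 2.3.1 the last chain consists of twelve 3-simplices, all
positively oriented or all negatively oriented. So the holonomy is
$\pm3t$, and 1.5 gives the remaining eigenvalues. For $0\le t\le\pi/3$
the largest of these is $\frac13(1+\cos t)$, which is at least
$\frac12$. \qed

\sect{3. Powers of a System}

Apart from 1, the spectra of 2.2 and 2.3 lie in $[0,\frac23]$. The
following operation moves them towards 1.

\bs
{\bf Definition 3.1.} Given a homogeneous system of degree $n$ and
integers $1\le k\le m$, its {\it $(k,m)$-power} is defined as follows.
The vertices are the $m$-tuples $v=(v_1,\dots,v_m)$ of vertices. An edge
is a product $e=e_1\times\dots\times e_m$ in which $k$ of the factors are
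edges and the others are single vertices. Write $J(e)$ for the set of $j$
for which $e_j$ is an edge. Each $m$-tuple $x=(x_1,\dots,x_m)$ of cells
gives a cell, consisting of those $e$ with $e_j\in x_j$ for $j\in J(e)$
and $e_j\subset V(x_j)$ for $j\notin J(e)$. Two edges $e,e'$ at $v$ are in
the same axis if $J(e)=J(e')$ and $[v_j,e_j]=[v_j,e'_j]$ for all
$j\in J(e)$. The phase is
\[
u(x,v,e)=\prod_{j\in J(e)}u(x_j,v_j,e_j),
\]
and the group is $\Gamma^m\rtimes S_m$.

\st{Proposition 3.2} The $(k,m)$-power is a homogeneous system of degree
$\binom mk n^k$. If the original system has spectrum $S$, the spectrum of
the power consists of the numbers
\[
\binom mk^{-1}\sum_{|J|=k}\ \prod_{j\in J}\lambda_j ,
\qquad \lambda_1,\dots,\lambda_m\in S .
\]

\pf We have $V(x)=\prod_jV(x_j)$. Two of its vertices which differ only
in the $j$th coordinate, and there by a step within an edge of $x_j$, lie
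in a common edge of $x$. So cells are connected. An axis at $v$ is given
by a $k$-element set $J$ and an axis at $v_j$ for each $j\in J$, and a
cell through $v$ has exactly one edge in it. The other requirements of
1.1 are immediate.

Permutations of the coordinates preserve $u$. Let $g\in\Gamma$, with
functions $a,b,c$ as in $(*)$, act on the first coordinate. If
$1\in J(e)$ the phase is multiplied by
$a(x_1,v_1)b(v_1,e_1)c(x_1,e_1)$. If $1\notin J(e)$ it is multiplied by
$1=a(x_1,v_1)\cdot1\cdot\overline{a(x_1,v_1)}$, and the last factor
depends only on $x$ and $e$ because $e_1=\{v_1\}$. So $(*)$ holds in the
power, with $a(x_1,v_1)$ as the function of $(x,v)$. Thus
$\Gamma^m\rtimes S_m$ consists of symmetries. It is transitive on flags,
since we may first match the sets $J(e)$ by a permutation and then work
in each coordinate separately.

Finally, $\ell^2(V(x)\cap V(x'))$ is the tensor product of the spaces
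$\ell^2(V(x_j)\cap V(x'_j))$, and $\xi_e$ is the tensor product of the
$\xi_{e_j}$ for $j\in J(e)$ and of point masses in the other coordinates.
Summing over the common edges $e$ we get
\[
T_{x,x'}=\binom mk^{-1}\sum_{|J|=k}\ \prod_{j\in J}T_{x_j,x'_j},
\]
where $T_{x_j,x'_j}$ acts on the $j$th tensor factor. \qed

\st{Corollary 3.3} If $\lambda\in S$ then $1-\frac km(1-\lambda)$ is in
the spectrum of the $(k,m)$-power. If $\lambda$ is the largest element of
$S$ other than 1, this is the largest element of that spectrum other
than 1.

\pf By 1.4, $1\in S\subset[0,1]$. Take one $\lambda_j$ equal to $\lambda$
and the rest equal to 1. For the second assertion, note that the
expression in 3.2 is nondecreasing in each variable. \qed

\sect{4. Cell Systems and Subfactors}

In \S4.1 and \S4.2 we fix a homogeneous system of degree $n$, with group
$\Gamma$.

\bs\noindent{\bf 4.1 \ A quadrilateral of type I algebras}

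\medskip
For each axis $y$, at a vertex $v$, take a full matrix algebra with
matrix units $E^y_{x,x'}$ indexed by the cells $x,x'$ through $v$. Let
$\cM$ be the von Neumann algebra direct sum of these, with the trace
$\Tr$ for which $\Tr(E^y_{x,x})=1$. Define
\begin{align*}
1_x&=\sum_{v\in V(x)}\ \sum_{y\text{ at }v}E^y_{x,x},\\
p^v_{x,x'}&=\sum_{y\text{ at }v}E^y_{x,x'}
&&\text{for } v\in V(x)\cap V(x'),\\
q^e_{x,x'}&=\sum_{v\in e}u(x,v,e)\overline{u(x',v,e)}\,E^{[v,e]}_{x,x'}
&&\text{for } e\in x\cap x'.
\end{align*}
All these sums are finite. The $1_x$ are orthogonal projections with sum
1. For each $v$ the $p^v_{x,x'}$ are a system of matrix units, and for
each $e$ so are the $q^e_{x,x'}$. The systems for different $v$ are
mutually orthogonal. So are those for different $e$, because a cell has
only one edge in a given axis. Let $\cN$, $\cP$, $\cQ$ be the von Neumann
algebras generated by the $1_x$, the $p^v_{x,x'}$ and the $q^e_{x,x'}$
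respectively. Since $1_x=\sum_vp^v_{x,x}=\sum_eq^e_{x,x}$, we have
$\cN\subset\cP,\cQ\subset\cM$. If $\cA$ is any of the four algebras we
put $\cA_{x,x'}=1_x\cA1_{x'}$. It is a finite dimensional Hilbert space
for the inner product given by $\Tr$.

\st{Lemma 4.1.1} (i) $\cP$ and $\cQ$ generate $\cM$.

(ii) If $x$ and $x'$ have no common vertex then $\cM_{x,x'}=0$.
Otherwise, the orthogonal projection of $\cM_{x,x'}$ onto $\cQ_{x,x'}$,
compressed to $\cP_{x,x'}$, is unitarily equivalent to $T_{x,x'}$. Its
space of fixed vectors is $\cN_{x,x'}$.

\pf (i) If $y$ is an axis at $v$ and $e$ is the edge of $x'$ in $y$, then
$E^y_{x,x'}=p^v_{x,x'}q^e_{x',x'}$.

(ii) The first statement is clear. The vectors $n^{-1/2}p^v_{x,x'}$ are
an orthonormal basis of $\cP_{x,x'}$, and we identify them with the
$\delta_v$. The vectors $|e|^{-1/2}q^e_{x,x'}$ are an orthonormal basis
of $\cQ_{x,x'}$, and their projections onto $\cP_{x,x'}$ are the
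$n^{-1/2}\xi_e$. So the compression is $T_{x,x'}$. By 1.4 its space of
fixed vectors is $0$ if $x\ne x'$ and $\mathbb C1_x$ if $x=x'$. \qed

\st{Lemma 4.1.2} There is a countable group $G$ of trace preserving
automorphisms of $\cM$ which preserves $\cN$, $\cP$ and $\cQ$, permutes
the $1_x$ transitively, and fixes no element of $\cN'\cap\cM$ other than
the scalars. If $\Gamma$ is amenable, so is $G$.

\pf For each $g\in\Gamma$ choose $a,b,c$ as in $(*)$, and define an
automorphism $\gamma_g$ of $\cM$ by
\[
\gamma_g(E^y_{x,x'})=a(x,v)\overline{a(x',v)}\,E^{gy}_{gx,gx'},
\]
where $v$ is the vertex of $y$. It preserves $\Tr$, and
\[
\gamma_g(1_x)=1_{gx},\qquad
\gamma_g(p^v_{x,x'})=a(x,v)\overline{a(x',v)}\,p^{gv}_{gx,gx'} .
\]
In the formula for $\gamma_g(q^e_{x,x'})$ substitute
$u(x,v,e)a(x,v)=u(gx,gv,ge)\overline{b(v,e)c(x,e)}$, and the same with
$x'$ for $x$. The two occurrences of $b(v,e)$ cancel and we are left with
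\[
\gamma_g(q^e_{x,x'})=\overline{c(x,e)}c(x',e)\,q^{ge}_{gx,gx'} .
\]
So $\gamma_g$ maps each of the three subalgebras onto itself.

Let $G$ be the group generated by the $\gamma_g$. The algebra
$\cN'\cap\cM$ is generated by the projections $E^y_{x,x}$. These
correspond to the flags, so $G$ permutes them transitively and fixes only
the scalars. Finally, $G$ permutes the lines $\mathbb CE^y_{x,x'}$. The
group of permutations so obtained is a quotient of $\Gamma$, and the
kernel of this action is abelian because it multiplies each matrix unit
by a scalar. This gives the last assertion. \qed

\bs
{\bf Note.} The map $g\mapsto\gamma_g$ need not be a homomorphism. This
does no harm, as we will work with $G$ rather than $\Gamma$.

\bs\bs\noindent{\bf 4.2 \ Cell systems give quadrilaterals}

\medskip
By homogeneity the following four numbers are constant: the number $d$ of
vertices of a cell, the number $d'$ of cells through a vertex, the number
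$h$ of vertices of an edge, and the number $h'$ of edges in an axis.

\st{Theorem 4.2.1} There is an irreducible quadrilateral
$N\subset P,Q\subset M$ of separable II$_1$ factors with
\[
[M:N]=ndd',\qquad [M:P]=n,\qquad [M:Q]=hh',
\]
such that $e_Pe_Qe_P$ is diagonalizable and its nonzero eigenvalues are
exactly the nonzero elements of the spectrum of the system. If $\Gamma$
is amenable, the factors are hyperfinite.

\pf Let $G$ be as in 4.1.2 and let $\sigma$ be an outer action of $G$ on
the hyperfinite II$_1$ factor $R$, for instance the shift on a tensor
product of copies of $R$ indexed by $G$. For $\cA=\cN,\cP,\cQ,\cM$ form
the crossed product for the diagonal action,
\[
\tilde A=(\cA\,\overline\otimes\,R)\rtimes G .
\]
We get $\tilde N\subset\tilde P,\tilde Q\subset\tilde M$. Let $w_g$, for
$g\in G$, be the unitaries implementing the action. The trace $\Tr$ and
the normalized trace of $R$ define a faithful normal semifinite trace on
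$\tilde M$, which we still call $\Tr$.

We first show that $\tilde N'\cap\tilde M=\mathbb C$. Suppose that
$\sum_ga_gw_g$, with $a_g\in\cM\,\overline\otimes\,R$, commutes with
$\tilde N$. Let $z\in R$ be obtained by applying a normal functional on
$\cM$ to the first leg of $a_g$. Then $\rho z=z\sigma_g(\rho)$ for all
$\rho\in R$. As $R$ is a factor and $\sigma$ is outer, $z$ is zero if
$g\ne1$ and is a scalar if $g=1$. So our element belongs to $\cM$. It
commutes with $\cN$ and is fixed by $G$, so it is a scalar by 4.1.2. In
particular all four algebras $\tilde A$ are factors.

Choose a cell $o$, put $f=1_o$, and define
\[
N=f\tilde Nf,\qquad P=f\tilde Pf,\qquad Q=f\tilde Qf,\qquad M=f\tilde Mf .
\]
Since $\Tr(f)=nd$ is finite and these algebras contain a copy of $R$,
they are II$_1$ factors. The $1_x$ are equivalent in $\tilde N$ and have
sum 1, so they are the diagonal of a system of matrix units in
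$\tilde N$. This system identifies the four algebras $\tilde A$
simultaneously with the tensor products of their corners by a type I
factor. Hence $N'\cap M=\mathbb C$, and by (i) of 4.1.1, $P$ and $Q$
generate $M$. If $G$ is amenable the algebras $\tilde A$ are injective,
so their corners are hyperfinite by [Co].

Next we find the angles. For $a\in\cM$ we have
$f\,aw_g\,f=(1_oa1_{go})w_g$, where $go$ is the cell with
$1_{go}=g(1_o)$. So, up to the normalization of the trace, each of our
four factors $A$ satisfies
\[
L^2(A)=\bigoplus_{g\in G}\big(\cA_{o,go}\otimes L^2(R)\big)w_g .
\]
By (ii) of 4.1.1, the restriction of $e_Pe_Qe_P$ to $L^2(P)$ is unitarily
equivalent to the direct sum of the operators $T_{o,go}\otimes1$, over
those $g$ for which $o$ and $go$ have a common vertex, and its space of
fixed vectors is $L^2(N)$. The latter fact gives $P\cap Q=N$. Now any
pair of cells $(x,x')$ is carried by an element of $G$ to a pair
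$(o,go)$. That element is a unitary from $\cM_{x,x'}$ to $\cM_{o,go}$
which respects the subspaces defined by $\cP$ and $\cQ$. So every
$T_{x,x'}$ is unitarily equivalent to some $T_{o,go}$, and the assertion
about eigenvalues follows.

It remains to compute the indices. Let $\cA$ be $\cN$, $\cP$ or $\cQ$,
and let $r$ be the trace of a minimal projection of $\cA$. Thus $r$ is
$nd$, $n$ or $h$ respectively. Given an axis $y$ at $v$, divide the cells
through $v$ into classes as follows. For $\cN$ each class is a single
cell, for $\cP$ there is only one class, and for $\cQ$ two cells are in
the same class if they contain the same edge of $y$. The number $s$ of
classes is $d'$, $1$ or $h'$ respectively.

Let $y$ run over the $nd$ axes at the vertices of $o$, and for each $y$
let $x$ run over a set of representatives of the classes. From the
formulas of \S4.1, $E^y_{o,x}\cA$ is the linear span of the $E^y_{o,x'}$
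with $x'$ in the class of $x$. So $f\cM$ is the orthogonal direct sum of
the $nds$ right $\cA$-modules $E^y_{o,x}\cA$. Let $p$ be the minimal
projection of $\cA$ of the form $1_x$, $p^v_{x,x}$ or $q^e_{x,x}$ which
dominates $E^y_{x,x}$. For $a\in\cA$ the element $paa^*p$ is a multiple
of $p$, so
\[
\Tr(a^*E^y_{x,x}a)=r^{-1}\Tr(a^*pa).
\]
Thus $E^y_{o,x}a\mapsto r^{-1/2}pa$ is an isometry of $E^y_{o,x}\cA$ onto
$p\cA$. Tensoring with $L^2(R)$ and summing over $G$, we see that
$fL^2(\tilde M)$ is the orthogonal sum of the closures of the
$E^y_{o,x}\tilde A$, and that the same formula identifies each of these
with the right $\tilde A$-module $pL^2(\tilde A)$. Multiply on the right
by $f$. The right $A$-module $pL^2(\tilde A)f$ has dimension
$\Tr(p)/\Tr(f)=r/nd$. Therefore
\[
[M:A]=\dim_AL^2(M)=nds\cdot\frac r{nd}=rs ,
\]
which gives the three values claimed. \qed

\bs
For the triangle of Example 2.1 the indices are 6, 2 and 2 and the angle
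is $\pi/3$, as for the quadrilateral associated with the group $S_3$.

\bs\bs\noindent{\bf 4.3 \ The values of the angle}

\st{Theorem 4.3.1} For every real $t$ there is an irreducible
quadrilateral of hyperfinite II$_1$ factors with $[M:P]=3$, $[M:Q]=4$ and
$[M:N]=192$, for which the spectrum of $e_Pe_Qe_P$ is
\[
\Big\{0,\ \tfrac13,\ \tfrac23,\ 1,\ \tfrac13(1\pm\cos t),\
\tfrac13(1\pm\sin t)\Big\}.
\]
In particular every angle $\alpha$ with $0<\cos^2\alpha\le\frac23$ occurs
with these indices.

\pf Apply 4.2.1 to Example 2.2, where $n=3$, $d=d'=8$ and $h=h'=2$. \qed

\st{Theorem 4.3.2} Every $\alpha\in(0,\pi/2)$ is an angle of an
irreducible quadrilateral of hyperfinite II$_1$ factors. If $m$ is the
integer part of $1/\sin^2\alpha$, one may take $[M:P]=3m$, $[M:Q]=4$ and
$[M:N]=3m\cdot64^m$. Moreover, any finite subset of $(0,\pi/2)$ is
contained in the set of angles of a single irreducible quadrilateral of
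hyperfinite II$_1$ factors.

\pf We have $\frac12<m\sin^2\alpha\le1$, so there is a $t$ for which
$\lambda=\frac13(1+\cos t)$ equals $1-m\sin^2\alpha$. Take the
$(1,m)$-power of Example 2.2. Its group is amenable, and it has $n=3m$,
$d=d'=8^m$ and $h=h'=2$. By 3.3 its spectrum contains
$1-\frac1m(1-\lambda)=\cos^2\alpha$. Now apply 4.2.1.

For the last assertion, the tensor product of two irreducible
quadrilaterals is again one, and the operator $e_Pe_Qe_P$ of the product
is the tensor product of the two operators. Each of these has 1 as an
eigenvalue, so the product has all the angles of both. \qed

\st{Theorem 4.3.3} Every $\alpha\in(0,\pi/4]$ is the least angle of an
irreducible quadrilateral of separable II$_1$ factors. Equivalently,
$\|e_Pe_Q-e_N\|$ takes every value in $[1/\sqrt2,1)$.

\pf Since $0<\sin^2\alpha\le\frac12$, there is a rational number $k/m$
with
\[
2\sin^2\alpha\le k/m\le\min(1,\,3\sin^2\alpha).
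\]
Then $\lambda=1-\frac mk\sin^2\alpha$ lies in $[\frac12,\frac23]$, so
$\lambda=\frac13(1+\cos t)$ for some $t\in[0,\pi/3]$. Take the
$(k,m)$-power of Example 2.3 with this $t$. Its spectrum is finite, and
by 2.3.2 and 3.3 the largest element other than 1 is
$1-\frac km(1-\lambda)=\cos^2\alpha$. So $\alpha$ is the least angle of
the quadrilateral given by 4.2.1. Since $L^2(N)$ is the space of fixed
vectors of $e_Pe_Qe_P$, we have
$\|e_Pe_Q-e_N\|^2=\|e_Pe_Qe_P-e_N\|=\cos^2\alpha$. \qed

\newpage
\centerline{\bf References}

\begin{itemize}
\item[{[BDLR]}] K. C. Bakshi, S. Das, Z. Liu and Y. Ren, An angle between
intermediate subfactors and its rigidity, {\it Trans. Amer. Math. Soc.}
{\bf 371} (2019), 5973--5991.

\item[{[BH]}] D. Bisch and U. Haagerup, Composition of subfactors: new
examples of infinite depth subfactors, {\it Ann. Sci. \'Ecole Norm. Sup.}
{\bf 29} (1996), 329--383.

\item[{[BL]}] D. Bisch and J. Lim, Quantum symmetries associated to two
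intermediate subfactors, arXiv:2612.25998.

\item[{[Bu]}] R. D. Burstein, Automorphisms of the bipartite graph planar
algebra, {\it J. Funct. Anal.} {\bf 259} (2010), 2384--2403.

\item[{[Co]}] A. Connes, Classification of injective factors, {\it Ann.
of Math.} {\bf 104} (1976), 73--115.

\item[{[GI]}] P. Grossman and M. Izumi, Classification of noncommuting
quadrilaterals of factors, {\it Internat. J. Math.} {\bf 19} (2008),
557--643.

\item[{[GJ]}] P. Grossman and V. F. R. Jones, Intermediate subfactors
with no extra structure, {\it J. Amer. Math. Soc.} {\bf 20} (2007),
219--265.

\item[{[J]}] V. F. R. Jones, Index for subfactors, {\it Invent. Math.}
{\bf 72} (1983), 1--25.

\item[{[JS]}] T. Januszkiewicz and J. \'Swi\c{a}tkowski, Simplicial
nonpositive curvature, {\it Publ. Math. Inst. Hautes \'Etudes Sci.}
{\bf 104} (2006), 1--85.

\item[{[JX]}] V. F. R. Jones and F. Xu, Intersections of finite families
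of finite index subfactors, {\it Internat. J. Math.} {\bf 15} (2004),
717--733.

\item[{[Po]}] S. Popa, Classification of amenable subfactors of type II,
{\it Acta Math.} {\bf 172} (1994), 163--255.

\item[{[SW]}] T. Sano and Y. Watatani, Angles between two subfactors,
{\it J. Operator Theory} {\bf 32} (1994), 209--241.

\item[{[Wa]}] A. Wassermann, Coactions and Yang--Baxter equations for
ergodic actions and subfactors, in {\it Operator Algebras and
Applications, Vol.~2}, London Math. Soc. Lecture Note Ser. {\bf 136}
(1988), 203--236.

\item[{[Wat]}] Y. Watatani, Lattices of intermediate subfactors, {\it J.
Funct. Anal.} {\bf 140} (1996), 312--334.

\item[{[Z]}] J. Zak, Magnetic translation group, {\it Phys. Rev.}
{\bf 134} (1964), A1602--A1606.
\end{itemize}

\end{document}
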